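\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{On Asymmetric and Wasteful Sybil-Proof Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pan, Mazorra, Schlegel and Mamageishvili characterized the second price auction by non-wastefulness, symmetry, incentive compatibility and Sybil-proofness. We show that symmetry can be dropped, and that it is enough for waste to vanish as the number of bidders grows.

We then determine what a designer gains from waste. Suppose that at least a share $\alpha$ of the good is allocated when there are many bidders. For every $\alpha\in[0,1]$ we find the exact largest amount by which a bidder's payoff can exceed her second price payoff, both with and without symmetry. For $\alpha\geq1/2$, the largest share that a bidder with value zero can win against a positive bid is exactly $\sqrt{\alpha(1-\alpha)}$. Whatever the waste, a bidder's share decays exponentially in the number of bidders who outbid her by a fixed factor.
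\end{abstract}

\section{Introduction}

A seller of event tickets, or a blockchain protocol that assigns the right to propose a block, may prefer not to give everything to the participant who values it most. The obvious alternative is a lottery. But when accounts cost nothing, a participant can enter a lottery under several names. A mechanism in which such additional accounts, called Sybils, never pay off is \emph{Sybil-proof}.

\citet{pan2024} proved that this requirement is very restrictive: a single good can be allocated in a non-wasteful, symmetric, incentive compatible and Sybil-proof way only through a second price auction. Their theorem suggests two ways out to a designer who wants to keep both incentive properties. She could treat accounts differently, for instance by favoring some names over others. Or she could sometimes leave the good unallocated, a direction that they raise in their Question~1. We study both.

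Our first result, Theorem~\ref{thm:main}, closes the first way out. Without any symmetry assumption, the remaining axioms force a second price auction, and only the treatment of ties is left free. Non-wastefulness is needed only in the limit of many bidders, so waste that is confined to small populations does not help either.

Waste that persists does help, and Theorem~\ref{thm:payoffs} says exactly how much. Suppose that at least a share $\alpha$ of the good is allocated in large populations. Then a bidder with value $v_i$ whose highest rival bids $m_i$ has a payoff $U_i$ with
\[
\alpha\,(v_i-m_i)^+\;\leq\; U_i\;\leq\;(v_i-m_i)^++c(\alpha)\min\{v_i,m_i\},
\]
where
\begin{equation}\label{eq:c}
c(\alpha):=\begin{cases}
1-\dfrac{\alpha}{2}, & 0\leq\alpha\leq\frac12,\\[8pt]
\sqrt{(1-\alpha)(3\alpha-1)}+\dfrac{(1-\alpha)^2}{2\alpha}, & \frac12\leq\alpha\leq1.
\end{cases}
\end{equation}
Both bounds are attained for every $\alpha$. For symmetric mechanisms and $\alpha\geq1/2$, the optimal constant is $\sqrt{\alpha(1-\alpha)}$. As $c(1)=0$, the characterization is the endpoint of this trade-off.

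Theorem~\ref{thm:shares} turns to allocations. For $\alpha\geq1/2$, the largest share of a bidder whose value is a fraction $t$ of the highest value is $\min\{1,\sqrt{\alpha(1-\alpha)}/(1-t)\}$. We prove this exactly for all $t$ outside an interval of length at most $3\sqrt{\alpha(1-\alpha)}$, and up to a factor $3/2$ inside that interval. Thus, the effect of waste is of the order of its square root. A designer who may discard $1\%$ of the good can give almost $10\%$ of it to a bidder with value zero, and no more. However, this cannot be done when many rivals bid high: in large markets with i.i.d.\ values, only bidders near the top of the support receive anything in the limit, whatever the waste (Proposition~\ref{prop:rank}).

\subsection{Related Work}
The closest work is \citet{pan2024}, whose model and Sybil-proofness axiom we use. We also take from them the plan of the proof: bound payoffs from below by adding many equal bids and using the divergence of the harmonic series, then count allocations in two ways when there are two bidders. Symmetry and non-wastefulness enter both of their steps. In the first step we replace symmetry by a random order of the new bidders and by a doubling argument that controls the old ones. In the second we replace their identity by an inequality (Lemma~\ref{lem:two}) that allows for waste and yields the sharp constants.

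The doubling argument extends one of \citet{mazorra2023}, who show that a symmetric Sybil-proof rule can distribute at most a fraction $n2^{1-n}$ of a commonly valued reward among $n$ accounts. Our version allows for different values and asymmetric rules.

The study of false-name bids in auctions goes back to work such as \citet{yokoo2004}. \citet{tsuruta2014} show that the Vickrey auction is the only efficient false-name-proof single-item redistribution mechanism. In Theorem~\ref{thm:main}, efficiency is a conclusion. For a fixed population, \citet{ashlagi2012} characterize the Vickrey rule through a form of anonymity. Recent papers avoid winner-take-all outcomes by giving up either truthfulness or Sybil-proofness \citep{garimidi2026}, or study fake identities of both buyers and sellers in a Bayesian model \citep{zeng2025}. We are not aware of an earlier characterization of this kind without symmetry, or of earlier sharp bounds in terms of waste.

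\section{Model}
There is one unit of a good, and accounts have names in $\mathbb{N}$. For every finite non-empty set $\cN\subset\mathbb{N}$ of {\bf bidders} and every profile $v\in\mathbb{R}_+^{\cN}$, a {\bf (direct) mechanism} determines {\bf shares} $x_i^{\cN}(v)\geq0$ with $\sum_{i\in\cN}x_i^{\cN}(v)\leq1$ and {\bf payments} $p_i^{\cN}(v)\in\mathbb{R}$. Shares may be read as winning probabilities. Utility is linear, so the payoff from truthful bidding is
\[
U_i^{\cN}(v):=v_ix_i^{\cN}(v)-p_i^{\cN}(v).
\]
We write $m_i:=\max_{j\in\cN\setminus\{i\}}v_j$ for the highest rival bid, with $m_i:=0$ for a sole bidder, and $y^+:=\max\{y,0\}$. Arguments and superscripts are dropped when they are clear. For $\cM\subset\cN$, the payoff $U_i^{\cM}$ is evaluated at the restriction of $v$ to $\cM$.

The first three axioms are those of \citet{pan2024}. Each is required for all $\cN$, $v$ and $i\in\cN$.

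\medskip\noindent{\bf Payment normalization}: $p_i^{\cN}(0,v_{-i})\leq0$.

\medskip\noindent{\bf Incentive Compatibility}: $U_i^{\cN}(v)\geq v_ix_i^{\cN}(u,v_{-i})-p_i^{\cN}(u,v_{-i})$ for all $u\geq0$.

\medskip\noindent{\bf Sybil-proofness}: For all $j\notin\cN$ and $u\geq0$,
\[
U_i^{\cN}(v)\geq\sum_{k\in\{i,j\}}\Bigl(v_ix_k^{\cN\cup\{j\}}(v,u)-p_k^{\cN\cup\{j\}}(v,u)\Bigr).
\]

By the lemma of \citet{myerson1981}, incentive compatibility implies that $x_i$ is non-decreasing in $v_i$ and that
\begin{equation}\label{eq:myerson}
U_i(v)=U_i(0,v_{-i})+\int_0^{v_i}x_i(z,v_{-i})\,dz.
\end{equation}
With payment normalization, this gives $U_i\geq0$. Conversely, shares that are non-decreasing in the own bid become incentive compatible under the {\bf Myerson payments}, which are defined by \eqref{eq:myerson} with $U_i(0,v_{-i})=0$ and are non-negative.

Next, we rule out that the mechanism pays bidders for taking part.

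\medskip\noindent{\bf No subsidies}: $p_i^{\cN}(v)\geq0$.

\medskip\noindent For the characterization we need this only when $|\cN|=1$, in which case we say that there is {\bf no subsidy for a sole bidder}. A mechanism is {\bf admissible} if it satisfies all four axioms in full. An admissible mechanism uses the Myerson payments.

Finally, we measure waste instead of forbidding it.

\medskip\noindent{\bf Supply}: Let $\alpha_n$ be the infimum of $\sum_{i\in\cN}x_i^{\cN}(v)$ over all $\cN$ with $|\cN|=n$ and all $v$. The supply of the mechanism is $\liminf_{n\to\infty}\alpha_n$.

\medskip\noindent A mechanism is {\bf non-wasteful} if $\alpha_n=1$ for all $n$, and {\bf symmetric} if permuting the bids within $\cN$ permutes the shares in the same way. Neither property is assumed unless we say so. A {\bf second price auction} is any mechanism with $x_i=1$ if $v_i>m_i$, $x_i=0$ if $v_i<m_i$, and $p_i=m_ix_i$. The shares of tied highest bidders may depend on names and bids in any way.

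\begin{remark}
Sybil-proofness considers one additional account, under any unused name, next to a truthful bid. We call a mechanism {\bf false-name-proof} if no bidder gains from submitting arbitrary bids from her own account and any finite set of unused ones. Theorems~\ref{thm:main}--\ref{thm:shares} assume only Sybil-proofness, while the mechanisms showing that they are sharp are false-name-proof. So these results are the same under both notions.
\end{remark}

\section{Characterization Result}
We begin with mechanisms whose waste vanishes in large populations.

\begin{theorem}\label{thm:main}
A direct mechanism with supply $1$ is payment normalized, incentive compatible and Sybil-proof and gives no subsidy to a sole bidder if and only if it is a second price auction.
\end{theorem}

\begin{proof}
In a second price auction, truthful bidding yields $(v_i-m_i)^+$. Whatever bids $i$ submits, each of her accounts pays at least $m_i$ per unit, and together they receive at most one unit. So the auction is incentive compatible and false-name-proof. The two conditions on payments are clear.

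For the converse we prove three lemmas. We will use them again later, so for now we assume the four listed properties and let $\alpha\in[0,1]$ be any number such that the supply is at least $\alpha$.

Any bidder $j\in\cN$ could be a Sybil of any other bidder $i\in\cN$. Hence
\begin{equation}\label{eq:sybil}
U_i^{\cN\setminus\{j\}}\;\geq\; U_i^{\cN}+U_j^{\cN}+(v_i-v_j)\,x_j^{\cN}.
\end{equation}
In particular, \emph{removing a bidder whose bid is at most $v_i$ does not lower the payoff of $i$}. By removing all her rivals, we see that a highest bidder $i$ has $U_i^{\cN}\leq U_i^{\{i\}}\leq v_i$.

The first lemma shows that no name can secure a large share against many higher bids.

\begin{lemma}\label{lem:double}
If $k\geq1$ bidders bid at least $w$, and $v_j<w$, then $(w-v_j)\,x_j^{\cN}\leq2^{1-k}\max_{i\in\cN}v_i$.
\end{lemma}

\begin{proof}
Let $K$ be a set of $k$ highest bidders. By \eqref{eq:sybil}, once $j$ is removed, every member of $K$ has a payoff of at least $(w-v_j)x_j^{\cN}$. Now remove $k-1$ members of $K$, each time choosing a lowest remaining member $\ell$. If $\cM$ is the current set of bidders, then \eqref{eq:sybil} gives $U_i^{\cM\setminus\{\ell\}}\geq U_i^{\cM}+U_\ell^{\cM}$ for every other remaining $i\in K$. So the smallest payoff in what remains of $K$ at least doubles in each step. The last member is a highest bidder, and her payoff is at least $2^{k-1}(w-v_j)x_j^{\cN}$ and at most her value.
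\end{proof}

The second lemma bounds payoffs from below.

\begin{lemma}\label{lem:lower}
For all $\cN$, $v$ and $i\in\cN$ we have $U_i^{\cN}(v)\geq\alpha(v_i-m_i)^+$.
\end{lemma}

\begin{proof}
We may assume $v_i>m_i$. Fix $m_i<w<z<v_i$. Take $L$ unused names, list them in a uniformly random order $j_1,\ldots,j_L$, and put $\cN_n:=\cN\cup\{j_1,\ldots,j_n\}$ for $0\leq n\leq L$. Let the new bidders bid $w$, let $i$ bid $z$, and leave the bids of her original rivals unchanged. For $n\geq1$, denote by $X_n$, $Y_n$ and $Z_n$ the expected total shares in $\cN_n$ of bidder $i$, of the new bidders and of the original rivals. Then
\begin{equation}\label{eq:XYZ}
X_n+Y_n+Z_n\geq\alpha_{|\cN|+n}.
\end{equation}

By Lemma~\ref{lem:double}, we have $Z_n\leq2^{1-n}|\cN|z/(w-m_i)$.

Conditional on the set $\cN_n$, the bidder $j_n$ is uniformly distributed among the $n$ new bidders. Her expected share is therefore $Y_n/n$, and \eqref{eq:sybil}, with $i$ having value $z$, gives
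\[
E\bigl[U_i^{\cN_{n-1}}\bigr]-E\bigl[U_i^{\cN_n}\bigr]\geq(z-w)\,\frac{Y_n}{n}.
\]
These payoffs lie in $[0,z]$, so summing yields $\sum_{n\leq L}Y_n/n\leq z/(z-w)$.

Now give $i$ the value $v_i$. By \eqref{eq:myerson} and monotonicity, her expected payoff in $\cN_n$ is at least $(v_i-z)X_n$. Removing the new bidders does not lower it. Thus $X_n\leq U_i^{\cN}(v)/(v_i-z)$.

Divide \eqref{eq:XYZ} by $n$ and sum. With $H_L:=\sum_{n\leq L}1/n$ we obtain
\[
\sum_{n=1}^{L}\frac{\alpha_{|\cN|+n}}{n}\leq\frac{U_i^{\cN}(v)}{v_i-z}\,H_L+\frac{z}{z-w}+\frac{2|\cN|z}{w-m_i}.
\]
Dividing by $H_L$ and letting $L\to\infty$ gives $\alpha\leq U_i^{\cN}(v)/(v_i-z)$. Finally, $z$ can be taken arbitrarily close to $m_i$.
\end{proof}

The third lemma turns this lower bound into an upper bound when there are two bidders. Here and below, $1$ and $2$ stand for any two distinct names, and $a$ and $b$ for their bids.

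\begin{lemma}\label{lem:two}
Suppose that the Myerson payments are used on $\{1,2\}$. Then for all $a,b\geq0$, $r\in[0,b]$ and $s\in[0,a]$,
\[
r\,U_1(a,b)+s\,U_2(a,b)\leq(1-\alpha)ab+\frac{\alpha}{2}\Bigl[(a-b+r)^2+(b-a+s)^2-(a-b)^2\Bigr].
\]
\end{lemma}

\begin{proof}
Put $A:=a-s$ and $B:=b-r$. By \eqref{eq:myerson}, monotonicity, Lemma~\ref{lem:lower} and $x_1+x_2\leq1$, we have for $y\in[0,B]$ and $z\in[0,A]$
\begin{equation}\label{eq:sides}
\begin{aligned}
U_1(A,y)&\geq U_1(a,y)-s\,x_1(a,y)\geq\alpha(a-y)-s+s\,x_2(a,y),\\
U_2(z,B)&\geq U_2(z,b)-r\,x_2(z,b)\geq\alpha(b-z)-r+r\,x_1(z,b).
\end{aligned}
\end{equation}
The shares need not be jointly measurable, so we count on a grid. Let $z_k:=kA/n$ and $y_l:=lB/n$ for $1\leq k,l\leq n$. Monotonicity gives $U_1(A,y_l)\leq\frac An\sum_kx_1(z_k,y_l)$ and $U_2(z_k,B)\leq\frac Bn\sum_lx_2(z_k,y_l)$. Therefore
\[
\frac Bn\sum_{l}U_1(A,y_l)+\frac An\sum_kU_2(z_k,B)\leq AB.
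\]
Insert \eqref{eq:sides} and let $n\to\infty$. The functions $x_2(a,\cdot)$ and $x_1(\cdot,b)$ are monotone, hence Riemann integrable, and we get
\[
r\,U_1(A,b)+s\,U_2(a,B)\leq AB+sB+rA-\alpha\Bigl(aB-\frac{B^2}{2}+bA-\frac{A^2}{2}\Bigr).
\]
Since $U_1(a,b)\leq U_1(A,b)+s\,x_1(a,b)$ and $U_2(a,b)\leq U_2(a,B)+r\,x_2(a,b)$, replacing the left-hand side by $rU_1(a,b)+sU_2(a,b)$ increases it by at most $rs$. As $AB+sB+rA+rs=ab$, we conclude that
\[
r\,U_1(a,b)+s\,U_2(a,b)\leq ab-\frac\alpha2\bigl(a^2+b^2\bigr)+\frac\alpha2\bigl[(a-B)^2+(b-A)^2\bigr],
\]
which is the claimed inequality.
\end{proof}

We now take $\alpha=1$. For every $a\geq0$, inequality \eqref{eq:sybil} and Lemma~\ref{lem:lower} give
\[
a\geq U_1^{\{1\}}(a)\geq U_1(a,0)+U_2(a,0)\geq a+U_2(a,0).
\]
So $U_2(a,0)=0$, and likewise $U_1(0,b)=0$. Thus, every pair of bidders faces the Myerson payments. For $m>0$, Lemma~\ref{lem:two} with $a=b=m$ and $s=0$ reads $rU_1(m,m)\leq r^2/2$. Letting $r\downarrow0$ shows that $U_1(m,m)=0$. We have already seen this for $m=0$.

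Consider any $\cN$ with $|\cN|\geq2$, any $v$ and any $i\in\cN$, and let $j$ be a highest rival of $i$. If $i$ bids $m_i$, then removing all her rivals other than $j$ does not lower her payoff, so
\begin{equation}\label{eq:reduce}
U_i^{\cN}(m_i,v_{-i})\leq U_i^{\{i,j\}}(m_i,m_i).
\end{equation}
The right-hand side is zero. By \eqref{eq:myerson} and $0\leq x_i\leq1$, it follows that $U_i^{\cN}(v)\leq(v_i-m_i)^+$. This bound also holds for a sole bidder. Together with Lemma~\ref{lem:lower}, we have $U_i^{\cN}(v)=(v_i-m_i)^+$ everywhere. By \eqref{eq:myerson} and monotonicity, $x_i=0$ for $v_i<m_i$ and $x_i=1$ for $v_i>m_i$. Hence $p_i=v_ix_i-U_i=m_ix_i$.
\end{proof}

Adding symmetry and non-wastefulness fixes the shares at ties and recovers the theorem of \citet{pan2024}. None of the remaining hypotheses can be dropped. A second price auction with a fixed entry fee violates only payment normalization, a first price auction violates only incentive compatibility \citep[see][]{sarenche2026}, and a free lottery violates only Sybil-proofness. Auctioning half of the good violates only the condition on the supply.

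The condition on subsidies deserves a comment. \citet{pan2024} state payment normalization as an inequality, but their proof starts from the equality $p_i(0,v_{-i})=0$. The next example shows that the equality does not follow from their other axioms, so we read it as a hypothesis of their theorem. Theorem~\ref{thm:main} shows that it suffices to impose it on a sole bidder.

\begin{example}
A sole bidder receives the good and a subsidy of $1$. Two bidders share the good equally if both bid at most $1$, and otherwise the higher bid wins, with ties shared equally. Each of them pays the Myerson payment minus $1/2$. Three or more bidders face the symmetric second price auction.

This mechanism is payment normalized, non-wasteful, symmetric and incentive compatible. A sole bidder earns $v_i+1$, and no attack yields more. A bidder with rivals earns at least $(v_i-m_i)^+$, and by creating a Sybil she triggers the second price auction. So the mechanism is Sybil-proof, although it does not always allocate to a highest bidder.
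\end{example}

\section{Wasteful Mechanisms}
We now allow a supply below $1$. Throughout, we write
\[
\eps:=1-\alpha,\qquad\text{and, for }\alpha\geq\tfrac12,\qquad\mu:=\sqrt{\alpha\eps},\quad\delta:=\sqrt{\eps/\alpha}.
\]
Note that $\delta\leq1$, $\alpha\delta=\mu$ and $\mu\delta=\eps$. Changing the unit of money, that is, replacing $x(v)$ and $p(v)$ by $x(\lambda v)$ and $p(\lambda v)/\lambda$, preserves all axioms and the supply. We use this to normalize one positive bid to $1$.

\subsection{Payoffs}
Recall the function $c$ from \eqref{eq:c}. For symmetric mechanisms, its role is played by
\[
c_{\rm sym}(\alpha):=\begin{cases}1/2,&0\leq\alpha\leq\frac12,\\[2pt] \sqrt{\alpha(1-\alpha)},&\frac12\leq\alpha\leq1.\end{cases}
\]

\begin{theorem}\label{thm:payoffs}
Let $\alpha\in[0,1]$. In every admissible mechanism with supply at least $\alpha$, for all $\cN$, $v$ and $i\in\cN$,
\[
\alpha\,(v_i-m_i)^+\;\leq\; U_i^{\cN}(v)\;\leq\;(v_i-m_i)^++c(\alpha)\min\{v_i,m_i\}.
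\]
If the mechanism is symmetric, then $c(\alpha)$ can be replaced by $c_{\rm sym}(\alpha)$.

In both classes, the lower bound is attained for all $v_i$ and $m_i$, and the upper bound for any given $v_i\geq m_i>0$, by false-name-proof mechanisms that allocate at least a share $\alpha$ at every profile.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. It is attained by selling a share $\alpha$ of the good in a symmetric second price auction. The case $\alpha=1$ follows from Theorem~\ref{thm:main}, so let $\alpha<1$.

The upper bound is clear if $m_i=0$. Otherwise, normalize $m_i=1$. By \eqref{eq:myerson}, the payoff is convex in $v_i$, vanishes at $0$ and has slope at most $1$. It is thus enough to treat $v_i=1$. By \eqref{eq:reduce}, we only have to bound the two-bidder payoff $U_1(1,1)$.

Let $\kappa:=0$ if $\alpha\leq1/2$ and $\kappa:=2-1/\alpha$ otherwise. Apply Lemma~\ref{lem:two} with $a=\kappa$, $b=1$, $s=0$ and $r=\sqrt{1-\kappa^2}$. Since $\eps\kappa=\alpha\kappa(1-\kappa)$ in both cases, we get
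\[
r\,U_1(\kappa,1)\leq\eps\kappa+\frac\alpha2(\kappa-1+r)^2=\alpha r(\kappa-1+r).
\]
For $z\in[\kappa,1]$, monotonicity and Lemma~\ref{lem:lower} give $x_2(z,1)\geq U_2(z,1)\geq\alpha(1-z)$, so that $x_1(z,1)\leq1-\alpha(1-z)$. Hence
\begin{equation}\label{eq:cformula}
U_1(1,1)\leq\alpha\Bigl(\kappa-1+\sqrt{1-\kappa^2}\Bigr)+\int_\kappa^1\bigl(1-\alpha(1-z)\bigr)\,dz.
\end{equation}
The right-hand side equals $\alpha\sqrt{1-\kappa^2}+\eps(1-\kappa)-\frac\alpha2(1-\kappa)^2$. Substituting $\kappa=0$ or $1-\kappa=\eps/\alpha$ shows that this is $c(\alpha)$.

If the mechanism is symmetric, then $U_1(1,1)=U_2(1,1)$. Lemma~\ref{lem:two} with $a=b=1$ and $r=s$ gives $2rU_1(1,1)\leq\eps+\alpha r^2$. Taking $r=1$ for $\alpha\leq1/2$ and $r=\delta$ otherwise, we obtain $U_1(1,1)\leq c_{\rm sym}(\alpha)$.

Mechanisms that attain the two upper bounds are constructed in Appendix~\ref{app:payoffs}.
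\end{proof}

As $\eps\to0$ we have $c\sim\sqrt{2\eps}$ and $c_{\rm sym}\sim\sqrt\eps$. So symmetry, which is irrelevant without waste, changes the leading constant as soon as there is some. Also, for $\frac12\leq\alpha<1$,
\[
\frac{c(\alpha)}{\mu}=\sqrt{2-\delta^2}+\frac{\delta^3}{2}\leq\frac{3-\delta^2}{2}+\frac{\delta^2}{2}=\frac32.
\]

\subsection{Shares}
For $t\in[0,1)$, let $S(\alpha,t)$ be the supremum of $x_j^{\cN}(v)$ over all admissible mechanisms with supply at least $\alpha$, and all $\cN$, $v$ and $j\in\cN$ with $m_j>0$ and $v_j\leq t\,m_j$. Theorem~\ref{thm:main} implies $S(1,t)=0$.

\begin{theorem}\label{thm:shares}
Let $\frac12\leq\alpha<1$, $\mu=\sqrt{\alpha(1-\alpha)}$ and $0\leq t<1$. Then
\[
\min\Bigl\{1,\frac{\mu}{1-t}\Bigr\}\leq S(\alpha,t)\leq\min\Bigl\{1,\frac{c(\alpha)}{1-t}\Bigr\},
\]
and the two bounds differ by a factor of at most $3/2$. The lower bound is the exact value if $t\leq\frac{1-2\mu}{1+2\mu}$ or $t\geq1-\mu$. In particular, $S(\alpha,0)=\sqrt{\alpha(1-\alpha)}$.
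\end{theorem}

\begin{proof}
The lower bound is attained by the mechanism in Appendix~\ref{app:shares}. It equals $1$ for $t\geq1-\mu$.

For the upper bounds, normalize $m_j=1$. By monotonicity we may assume $v_j=t$. Write $q:=x_j^{\cN}(v)$. Theorem~\ref{thm:payoffs} gives $(1-t)q\leq U_j^{\cN}(1,v_{-j})\leq c(\alpha)$.

It remains to show that $(1-t)q\leq\mu$ if $t\leq\frac{1-2\mu}{1+2\mu}$. With $\tau:=\sqrt t$, and since $\frac{1-2\mu}{1+2\mu}=\bigl(\frac{1-\delta}{1+\delta}\bigr)^2$, this condition is equivalent to
\begin{equation}\label{eq:range}
\delta\leq\frac{1-\tau}{1+\tau}.
\end{equation}
Call a highest bidder $1$, and let $b$ be the highest bid among the bidders other than $1$ and $j$, with $b:=0$ if there are none.

\smallskip\noindent{\bf Case 1:} $b\leq\tau$. If $t=0$, then all rivals of bidder $1$ bid zero. So $x_1\geq U_1\geq\alpha$, and $q\leq\eps\leq\mu$. If $t>0$, let $j$ have value $\tau$ instead of $t$. Her payoff is then at least $q(\tau-t)=q\tau(1-\tau)$, and removing everyone except $1$ and $j$ does not lower it. Apply Lemma~\ref{lem:two} to this pair, with $j$ in the first position, bids $(\tau,1)$, $r=1-\tau$ and $s=0$. This gives $q\tau(1-\tau)^2\leq\eps\tau$. By \eqref{eq:range},
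\[
(1-t)q\leq\eps\,\frac{1+\tau}{1-\tau}\leq\frac\eps\delta=\mu.
\]

\smallskip\noindent{\bf Case 2:} $b>\tau$. Let $2\notin\{1,j\}$ be a bidder who bids $b$, and put $d:=1-b$. As $b>t$, Lemma~\ref{lem:lower} gives $U_1^{\cN}\geq\alpha d$. Remove $j$, using \eqref{eq:sybil} for both bidder $1$ and bidder $2$, and then remove everyone else except these two. In the remaining pair,
\[
U_1(1,b)\geq\alpha d+q(1-t),\qquad U_2(1,b)\geq q(b-t).
\]
Apply Lemma~\ref{lem:two} with $a=1$, $r=\delta b$ and $s=d+\delta b\leq1$. Its right-hand side equals $\eps b(1+b)+\alpha dr$. After cancelling $\alpha dr$, we are left with
\[
q\bigl[\delta b(1-t)+(d+\delta b)(b-t)\bigr]\leq\eps b(1+b).
\]
The bracket equals $\delta b(1+b)(1-t)+d(b-t-\delta bt)$. By \eqref{eq:range} we have $\delta t\leq1-\tau$, so $b(1-\delta t)\geq\tau^2=t$, and the second summand is non-negative. Hence $(1-t)q\leq\eps/\delta=\mu$.
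\end{proof}

\section{Extensions}
We record two further consequences of the arguments above.

\subsection{Arbitrary Waste and Large Markets}
The following bound makes no assumption on the supply.

\begin{proposition}\label{prop:rank}
In an admissible mechanism, if $k\geq1$ bidders bid at least $w$, and $v_j<w$, then
\[
x_j^{\cN}(v)\leq\frac{2^{1-k}}{1-v_j/w}.
\]
For $v_j=0$, this is attained for every $k$.
\end{proposition}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:double} with the ratios $R_i^{\cM}:=U_i^{\cM}/v_i\in[0,1]$ in place of payoffs. By \eqref{eq:sybil}, $R_i^{\cN\setminus\{j\}}\geq(1-v_j/w)x_j^{\cN}$ for all $i\in K$. If $i,\ell\in K$ and $v_\ell\leq v_i$, then $p_\ell\geq0$ implies
\[
U_\ell+(v_i-v_\ell)x_\ell=v_ix_\ell-p_\ell\geq\frac{v_i}{v_\ell}\,U_\ell.
\]
So \eqref{eq:sybil} gives $R_i^{\cM\setminus\{\ell\}}\geq R_i^{\cM}+R_\ell^{\cM}$. The smallest ratio at least doubles in each of the $k-1$ steps and never exceeds $1$.

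For equality, ignore the bids and charge nothing. Give $2^{1-n}$ to each bidder if there are $n\leq k$ bidders, give $2^{1-k}$ to the smallest name if there are $k+1$, and allocate nothing otherwise. An additional account never increases a bidder's total share, so this mechanism is admissible.
\end{proof}

Suppose now that the allocation rule is measurable and that $n$ values are drawn independently from a distribution that puts probability $\pi>0$ on $[w,\infty)$. The number $k$ of rivals of a given bidder with value at least $w$ satisfies $E[2^{-k}]=(1-\pi/2)^{n-1}$, and the bound of Proposition~\ref{prop:rank} holds trivially for $k=0$. Thus, for every $u<w$, the expected \emph{total} share of all bidders with value at most $u$ is bounded by
\[
\frac{2nw}{w-u}\Bigl(1-\frac\pi2\Bigr)^{n-1},
\]
which tends to zero exponentially fast.

\subsection{Many Sybils and Welfare}
Theorem~\ref{thm:shares} concerns one bidder at a time. Under false-name-proofness, its upper bound holds for all low bidders together.

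\begin{proposition}
Let a mechanism be admissible and false-name-proof, with supply at least $\alpha$, and write $\bar v:=\max_iv_i$. Then $\sum_{j\in\cN}(\bar v-v_j)\,x_j^{\cN}(v)\leq c(\alpha)\,\bar v$. For $\alpha\geq1/2$, the constant is optimal up to a factor $3/2$.
\end{proposition}

\begin{proof}
We may assume $|\cN|\geq2$. Let $1$ be a highest bidder and $2$ another bidder. In the population $\{1,2\}$ with both values equal to $\bar v$, bidder $2$ earns at most $c(\alpha)\bar v$ by Theorem~\ref{thm:payoffs}. She could instead produce the profile $v$ with Sybils, which yields $\sum_{j\neq1}(\bar vx_j-p_j)\geq\sum_{j\neq1}(\bar v-v_j)x_j$. The mechanism in Appendix~\ref{app:shares}, with $t=0$, shows that the constant cannot be smaller than $\mu$.
\end{proof}

\section{Conclusion}
A designer who insists on incentive compatibility and Sybil-proofness cannot leave the second price auction by discriminating between accounts. She can leave it by discarding part of the good in arbitrarily large populations, and Theorem~\ref{thm:payoffs} gives the exact bound on the resulting payoffs for every level of waste. Our description of shares is less complete. For bidders close to the highest value, and for supplies below $1/2$, we have not determined the exact answer.

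\begin{question}
What is $S(\alpha,t)$ for $\alpha\geq\frac12$ and $\frac{1-2\mu}{1+2\mu}<t<1-\mu$, and what is it for $\alpha<\frac12$?
\end{question}

Lemma~\ref{lem:lower} adds arbitrarily many accounts, so it relies on accounts being free. \citet{pan2024} ask which mechanisms become possible when they are not. Our results suggest a quantitative form of their question.

\begin{question}
If each Sybil has a small fixed cost, how far can the payoffs of a non-wasteful, incentive compatible and Sybil-proof mechanism be from those of the second price auction?
\end{question}

\appendix

\section{Mechanisms for the proof of Theorem~\ref{thm:payoffs}}\label{app:payoffs}

Fix $\alpha<1$. Consider shares $x_1,x_2\geq0$ on $[0,1]^2$ that sum to $1$ and are non-decreasing in the own bid. Their {\bf completion} is the following mechanism with Myerson payments.
\begin{itemize}
\item A sole bidder receives the good.
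\item With two bidders, the smaller name is bidder $1$. The given shares are used if both bids are at most $1$. Otherwise the higher bid wins, and ties are shared equally.
\item With three or more bidders, a share $\alpha$ is sold in a symmetric second price auction.
\end{itemize}

\begin{lemma}\label{lem:completion}
If $U_1(a,b)\geq\alpha(a-b)$ and $U_2(a,b)\geq\alpha(b-a)$ on $[0,1]^2$, then the completion is admissible and false-name-proof, and it always allocates at least $\alpha$. Moreover, $U_1(a,1)=U_1(1,1)+a-1$ for $a\geq1$.
\end{lemma}

\begin{proof}
Shares are non-decreasing in the own bid, and the last claim follows from \eqref{eq:myerson}. The hypothesis and \eqref{eq:myerson} show that truthful bidding yields at least $\alpha(v_i-m_i)^+$ at every profile. A sole bidder earns $v_i$, which no attack can exceed because payments are non-negative. A bidder who has a rival and uses Sybils creates at least three bids, and so earns at most $\alpha(v_i-m_i)^+$.
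\end{proof}

It remains to find shares that satisfy the hypothesis of Lemma~\ref{lem:completion} and have $U_1(1,1)=c(\alpha)$, and symmetric shares that do so with $U_1(1,1)=c_{\rm sym}(\alpha)$. A change of the unit of money then covers every $m_i>0$.

\subsection{The asymmetric mechanism}
Let $\kappa$ be as in the proof of Theorem~\ref{thm:payoffs}, and put $\rho(a):=\sqrt{1-2\kappa a+a^2}$. On $[0,\kappa]$, the function $\rho$ is positive and decreasing with $\rho(0)=1$. Its derivative $\rho'(a)=(a-\kappa)/\rho(a)$ increases from $-\kappa$ to $0$. Define $x_2:=1-x_1$ and
\[
x_1(a,b):=\begin{cases}
\alpha\bigl(1+\rho'(a)\bigr), & a<\kappa\text{ and }b>1-\rho(a),\\
\alpha, & a<\kappa\text{ and }b\leq1-\rho(a),\\
1-\alpha(1-a), & a\geq\kappa.
\end{cases}
\]

Fix $b$. The first case applies on an initial interval of bids $a$, possibly empty. On this interval $x_1$ is increasing and at most $\alpha$, and
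\[
U_1(a,b)=\alpha\bigl(a-1+\rho(a)\bigr)\geq\alpha(a-b).
\]
Beyond it, $x_1$ is non-decreasing and at least $\alpha$, because $1-\alpha(1-\kappa)\geq\alpha$. So $x_1$ is non-decreasing in $a$, and $U_1(a,b)\geq\alpha(a-b)$ throughout.

Now fix $a$. If $a\geq\kappa$, then $x_2=\alpha(1-a)$ for all $b$. If $a<\kappa$, then $\eps=\alpha(1-\kappa)$, and as $b$ passes $1-\rho(a)$, the share $x_2$ rises from $\eps$ to $\eps-\alpha\rho'(a)\leq\alpha$. In this case
\[
U_2(a,1)=\eps-\alpha\rho(a)\rho'(a)=\alpha(1-a).
\]
In both cases, $x_2$ is non-decreasing in $b$ and at most $\alpha$, and $U_2(a,1)=\alpha(1-a)$. Hence $U_2(a,b)\geq\alpha(1-a)-\alpha(1-b)=\alpha(b-a)$.

Finally, $U_1(1,1)=\int_0^1x_1(a,1)\,da$ is exactly the right-hand side of \eqref{eq:cformula}, which is $c(\alpha)$.

\subsection{The symmetric mechanism}\label{app:sym}
If $\alpha\leq1/2$, let $x_1=x_2=1/2$. Then $U_1(a,b)=a/2\geq\alpha(a-b)$ and $U_1(1,1)=1/2$.

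If $\alpha>1/2$, define
\[
g(z):=\begin{cases}\dfrac\eps2\Bigl(1+\dfrac1{(1-z)^2}\Bigr),&0\leq z\leq1-\delta,\\[8pt] 1/2,&1-\delta\leq z\leq1.\end{cases}
\]
This function is continuous and non-decreasing, from $\eps$ to $1/2$. If the lower bid is $z$, give $g(z)$ to the lower bidder and $1-g(z)$ to the higher bidder. Share ties equally. The shares are non-decreasing in the own bid.

Let $G(z):=\int_0^zg$. For $z\leq1-\delta$ we have
\[
G(z)=\frac\eps2\Bigl(\frac1{1-z}-(1-z)\Bigr)=(1-z)\bigl(g(z)-\eps\bigr).
\]
For larger $z$, the function $G$ increases while $(1-z)(g(z)-\eps)$ decreases. So $G(z)\geq(1-z)(g(z)-\eps)$ on $[0,1]$. For $b\leq a\leq1$, this gives
\[
U_1(a,b)=G(b)+(a-b)\bigl(1-g(b)\bigr)=\alpha(a-b)+G(b)-(a-b)\bigl(g(b)-\eps\bigr)\geq\alpha(a-b).
\]
The inequality is trivial for $a<b$, and it holds for bidder $2$ by symmetry. Finally,
\[
U_1(1,1)=G(1)=\frac\eps2\Bigl(\frac1\delta-\delta\Bigr)+\frac\delta2=\frac{\eps}{2\delta}+\frac{\alpha\delta}{2}=\mu.
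\]

\section{Mechanism for the proof of Theorem~\ref{thm:shares}}\label{app:shares}

Let $\frac12\leq\alpha<1$ and $q:=\min\{1,\mu/(1-t)\}$. Start from the completion of the shares in Appendix~\ref{app:sym}. Let $W(u)$ be the payoff of a bidder with value $u$ against a single rival who bids $1$. We have $W(1)=\mu$, and the slope of $W$ is at most $1/2$ below $1$ and equal to $1$ above $1$. Therefore
\begin{equation}\label{eq:W}
W(u)\geq\mu+y(u-1)\qquad\text{for all }u\geq0\text{ and }y\in[\tfrac12,1].
\end{equation}

We change the shares only at the following \emph{special} profiles: there are three bidders, and the two with the smaller names both bid exactly $1$. If the third bidder $h$ bids $z$, let
\[
x_h:=\begin{cases}0,&z<t,\\ q,&t\leq z\leq1,\\ 1,&z>1,\end{cases}
\]
and give $(1-x_h)/2$ to each of the other two. We again use the Myerson payments. At the profile $(1,1,t)$, bidder $h$ receives $q$, as required, and the total share is always at least $\alpha$.

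The share of $h$ is non-decreasing in her bid. The share of each other bidder, as a function of her own bid, has changed at most at the point $1$, and only if $z\leq1$. In that case it is $0$ below this point, at most $1/2\leq\alpha$ at it, and $\alpha$ above it. So the mechanism is incentive compatible. The two bidders other than $h$ pay $1$ per unit at special profiles, and payments at all other profiles are unchanged. Truthful bidding still yields at least $\alpha(v_i-m_i)^+$ everywhere.

By the proof of Lemma~\ref{lem:completion}, the only attacks left to check are those in which a bidder with value $u$ has one rival and uses two accounts to create a special profile.

\smallskip\noindent{\bf Case 1:} The rival is $h$. If $z>1$, the attacker receives and pays nothing. If $z\leq1$, she pays $1$ per unit and earns at most $(u-1)^+$. Truthful bidding earns at least this much, because against a single rival who bids $z\leq1$, every bid above $1$ wins the whole good.

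\smallskip\noindent{\bf Case 2:} The rival bids $1$ and the attacker controls $h$. Her total share is $y=(1+x_h)/2\in[\frac12,1]$, and her payoff is $y(u-1)+x_h-p_h$. By incentive compatibility, $x_h-p_h$ is at most the truthful payoff of $h$ at value $1$, which is $q(1-t)\leq\mu$. By \eqref{eq:W}, the attack yields at most the truthful payoff $W(u)$.

\smallskip\noindent Thus, the mechanism is admissible and false-name-proof, and $S(\alpha,t)\geq q$.

\end{document}
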